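\documentclass[aps,prl,twocolumn,superscriptaddress,amsmath]{revtex4}
\usepackage{amssymb}

\begin{document}

\title{Minimal photonic circuits for multi-qubit graph states encoded in single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photon spread over many paths can carry many entangled qubits, but the circuit that addresses them grows quickly. The layer-by-layer scheme recently demonstrated on silicon chips uses $\mathcal{O}(n^2)$ measurement nodes for an $n$-qubit W state and $\mathcal{O}(2^n)$ for a cluster state. Here we find the exact minimum number of nodes for every graph state. It is the sum of the Schmidt ranks along the best qubit ordering, and an explicit circuit attains it with one 50:50 coupler per node. No passive network of such nodes does better, even with feedback loops or superposed measurement orders. At efficiency $\eta$ and fidelity $F$, at least a fraction $\eta F$ of these nodes is still required. The linear cluster state and the W state each need exactly $2n-1$ nodes. With $p$ photons, an arbitrary resource state and multi-photon interference, the square cluster state needs $p\,2^{\Theta(\sqrt{n/p})}$ nodes. The largest number of its qubits per photon on a chip of polynomial size is therefore $\Theta(\log^2 n)$.
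\end{abstract}
\maketitle

Graph states are the basic resource of measurement-based quantum computing \cite{Raussendorf2001,Hein2004}, and photons are natural carriers for them. With one qubit per photon, however, the detection rate falls exponentially with the size of the state. This has encouraged schemes in which each photon carries several qubits, so that the cost is moved from the source to the optical circuit.

A photon in $2^n$ modes represents $n$ qubits, on which linear optics acts deterministically \cite{Cerf1998}. Encodings of this kind have produced an 18-qubit Greenberger-Horne-Zeilinger (GHZ) state \cite{Wang2018}, error-protected qubits on a chip \cite{Vigliar2021} and bright two-photon cluster states \cite{Lib2024}. Recently, Feng \textit{et al.} \cite{Feng2026} introduced a scheme that assigns one path to each product term of the target and then measures the qubits with a binary tree of interferometric nodes. They witnessed 10-qubit entanglement on a chip and linked the minimum node count to the number of product terms. After unlit nodes are removed, their count is quadratic for the W state and exponential for the cluster state.

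Other settings suggest that product terms are not the limiting quantity. Sequential generation of matrix product states needs a memory whose dimension is a Schmidt rank \cite{Vidal2003,Schon2005}. For graph states, the same ranks fix the number of quantum emitters \cite{Li2022,Revis2026} and bound the size of decision diagrams \cite{Cheng2025}. The corresponding rank lower bounds, like Nisan's theorem on branching programs \cite{Nisan1991}, assume one fixed order of the qubits. Light can follow many routes at once and can return to an element it has already crossed. Rank arguments meet a known barrier when the order is free \cite{Kush2026}, and we show below that the fixed-order bound can fail exponentially for optical networks.

Here, we determine the smallest network for every graph state. The construction adapts sequential generation to the nodes of Ref.~\cite{Feng2026}. Our main result is a matching lower bound for arbitrary wiring, which follows from the absence of optical gain. We then extend both results to several photons. All results are analytical, and proofs not given in the text are in the Supplementary Information.

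We first specify the circuits. A node of qubit $m$ receives amplitudes $v_0,v_1$ in two modes and transmits
\begin{equation}
u=a_{m0}v_0+a_{m1}v_1 ,
\end{equation}
while its other output is discarded. All nodes of qubit $m$ share the unit vector $a_m\in\mathbb{C}^2$, which selects the projection $\langle a_m|=a_{m0}\langle0|+a_{m1}\langle1|$. A \textit{network} consists of $N$ nodes joined to each other, to the inputs and to the detectors by any passive linear optics that is independent of the settings. It \textit{generates} a normalized state $|\phi\rangle$ with efficiency $\eta>0$ if, for all settings, the detection probability is
\begin{equation}
P(a)=\eta\,|\langle a|\phi\rangle|^2,\qquad \langle a|=\textstyle\bigotimes_m\langle a_m| .
\label{born}
\end{equation}
For $p$ photons, $P$ is the coincidence probability of $p$ detectors. Thus $|\phi\rangle$ is the state that tomography reconstructs, and the ideal circuits of Ref.~\cite{Feng2026} are special cases. The fidelity with the target $|\psi\rangle$ is $F=|\langle\psi|\phi\rangle|^2$. We write $N_{\min}$ for the least $N$ with $\eta=F=1$.

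Our circuit alternates path expansion with measurement. Let $Q$ be the set of $n$ qubits. For $T\subseteq Q$, let $r(T)$ and $\lambda(T)$ be the rank and the largest eigenvalue of the reduced state $\rho_T$ of $|\psi\rangle$, with $r(\emptyset)=\lambda(\emptyset)=1$. Order the qubits as $m_1,\dots,m_n$, counting backwards from the detector, and put $T_k=\{m_1,\dots,m_k\}$. Choose an orthonormal basis $|e^k_\alpha\rangle$ of the support of $\rho_{T_k}$. This support lies in $\mathbb{C}^2\otimes\mathrm{supp}\,\rho_{T_{k-1}}$, so
\begin{equation}
|e^k_\alpha\rangle=\sum_{j,s}A^{(k)}_{js,\alpha}\,|s\rangle_{m_k}|e^{k-1}_j\rangle ,
\label{mps}
\end{equation}
where $A^{(k)}$ has orthonormal columns. It can therefore be built as a lossless interferometer \cite{Reck1994} that sends path $\alpha$ to input $s$ of node $j$ in layer $k$. By induction on $k$, the amplitude from path $\alpha$ to the detector is the projection of $|e^k_\alpha\rangle$ on the settings of $T_k$. For $k=n$ there is one path, and this amplitude is $\langle a|\psi\rangle$. Hence one photon generates any target with
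\begin{equation}
N=\sum_{k=0}^{n-1}r(T_k),\qquad \eta=F=1 .
\label{upper}
\end{equation}
The paths play the role of the correlation space of Ref.~\cite{Gross2007}. Each qubit is created just before it is measured, and the statistics are identical to those of the full tree acting on $|\psi\rangle$.

Layered circuits are not optimal for all states. On an $L\times L$ array, take a product of GHZ states along the rows and another along the columns, and let one extra qubit select coherently between them. Every layered circuit for this state has at least $2^{L-1}$ nodes, whereas a network with two differently ordered branches has fewer than $4L^2$ (Supplementary Information, Sec.~III).

A bound for all networks is obtained by replacing $r$ with $1/\lambda$. For $B\subseteq Q$, define
\begin{equation}
K(B)=\min_{\text{orderings of }B}\ \sum_{k=0}^{|B|-1}\frac{1}{\lambda(T_k)},
\label{K}
\end{equation}
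where $T_k$ contains the first $k$ qubits of the ordering. Then, for every target, every single-photon network satisfies
\begin{equation}
N\ \ge\ \eta F\,K(Q).
\label{lower}
\end{equation}
The proof (Supplementary Information, Secs.~I and II) sends the target backwards from the detector. This defines a flow through the subsets of $Q$, of which at least $\eta F$ must travel from $\emptyset$ to $Q$. Passivity gives each node a total budget of one, shared among all subsets, and one unit of flow through $T$ uses at least $1/\lambda(T)$ of the budget.

For a graph state $|G\rangle$, the two bounds meet. Its reduced states have flat spectra, with $r(T)=1/\lambda(T)=2^{c(T)}$ \cite{Hein2004}. Here the cut-rank $c(T)$ is the binary rank of the adjacency matrix between $T$ and its complement. Equations~(\ref{upper}) and (\ref{lower}) give
\begin{equation}
N_{\min}(G)=\min_{\text{orderings}}\ \sum_{k=0}^{n-1}2^{c(T_k)} .
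\label{exact}
\end{equation}
Local unitaries can be absorbed into the fixed optics, so this also determines $N_{\min}$ for every stabilizer state. By Eq.~(\ref{lower}), accepting a constant loss or infidelity saves at most a constant factor.

The optimal circuit needs no general interferometers. Let $G[T]$ be the induced subgraph, and let $R(T)\subseteq\mathbb{F}_2^T$ be spanned by the neighborhoods in $T$ of the vertices outside $T$. Measuring those vertices in the 0/1 basis leaves the $2^{c(T)}$ orthonormal states $|z\rangle_T=Z^z|G[T]\rangle$, $z\in R(T)$, with equal probabilities. Here $Z^z$ is a product of Pauli $Z$ operators. If $m\notin T$ has neighborhood $w$ in $T$, then
\begin{equation}
|\beta,z\rangle_{T\cup m}=\frac{|0\rangle_m|z\rangle_T+(-1)^\beta|1\rangle_m|z+w\rangle_T}{\sqrt2}.
\end{equation}
For $(\beta,z)\in R(T\cup m)$, both $z$ and $z+w$ belong to $R(T)$. So for each $z\in R(T)$, one 50:50 coupler takes whichever of the paths $(0,z)$ and $(1,z)$ are present. It feeds input 0 of node $z$ and input 1 of node $z+w$. The whole chip consists of $N$ nodes, $N$ couplers and waveguide routing.

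\begin{table}[t]
\caption{\textbf{Measurement nodes for $n$ qubits in one photon.} Ref.~\cite{Feng2026} gives one estimate for cluster states, without specifying the lattice.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Target & Ref.~\cite{Feng2026} & $N_{\min}$\\
\hline
GHZ & $\mathcal{O}(n)$ & $2n-1$\\
W & $\mathcal{O}(n^2)$ & $2n-1$\\
Linear cluster & $\mathcal{O}(2^n)$ & $2n-1$\\
Ring cluster, $n\ge5$ & $\mathcal{O}(2^n)$ & $4n-7$\\
Square cluster & $\mathcal{O}(2^n)$ & $2^{\sqrt n+\mathcal{O}(\log n)}$\\
Any pure state & $2^n-1$ & $<3\cdot2^{n/2}$
\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table}

Examples are collected in Table~\ref{tab} and derived in the Supplementary Information, Sec.~III. The linear cluster state needs only two waveguides. With $H$ the Hadamard coupler and $D_m=\mathrm{diag}(a_{m0},a_{m1})$ a pair of nodes, its circuit is
\begin{equation}
\langle a|C_n\rangle=(a_{10},a_{11})\,HD_2\,HD_3\cdots HD_n\,H\binom10 .
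\end{equation}
This state has at least $2^{\lfloor n/2\rfloor}$ product terms, because its even sites have cut-rank $\lfloor n/2\rfloor$. For $n=100$, a pruned tree therefore has more than $10^{15}$ nodes, while our circuit has 199. For the 100-qubit W state, the count falls from 5050 to 199.

Next, we distribute the qubits over $p$ photons. As in Ref.~\cite{Feng2026}, let photon $d$ enter its own module, which measures a block $B_d$ of qubits. Expand $|\psi\rangle$ in bases of the supports of the $\rho_{B_d}$. The coefficients define a resource state with $r(B_d)$ paths for photon $d$, and Eq.~(\ref{mps}) supplies each module. For graph states this is optimal over all resource states and all wirings of the modules, and
\begin{equation}
N_{\min}(G;B_1,\dots,B_p)=\sum_{d=1}^{p}K(B_d).
\label{modules}
\end{equation}
One may also let identical photons interfere in a common network, with no assignment of qubits to photons. Every connected graph state then still needs at least $2n-p$ nodes at $\eta=F=1$. The GHZ state attains this value, so 28 nodes is the exact optimum for the 4-photon 16-qubit state of Ref.~\cite{Feng2026} (Supplementary Information, Sec.~IV).

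Finally, we consider the square cluster state, which is universal for one-way computation. Lib and Bromberg asked which encoding dimension best balances photon number against circuit complexity \cite{Lib2024}. In terms of nodes, the trade-off for large $n/p$ is
\begin{equation}
N_{\min}=p\,2^{\Theta(\sqrt{n/p})}.
\label{trade}
\end{equation}
Separate modules on square patches attain it. The lower bound allows any resource state and any interference, and it holds whenever $\eta F$ is bounded below by a positive constant (Supplementary Information, Sec.~IV). A chip with polynomially many nodes can thus carry $\Theta(\log^2n)$ qubits per photon, and no more. A full tree of that size carries only $\Theta(\log n)$.

These results concern the number of nodes. They do not include the cost of preparing a multi-photon resource state, and a device shared by several time or frequency modes counts once for each. They also leave the readout cost unchanged, since Eq.~(\ref{born}) averages to $\eta2^{-n}$ over the outcomes of any basis. A small single-photon network can be simulated classically, so no computational speedup is implied.

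For a few qubits per photon, the readout cost can be reduced by adding time multiplexing \cite{Achilles2003} to our circuits. Before the $k$th layer that it crosses, let the photon occupy the first $2^{k-1}$ time bins. Delay the second output of each node by $2^{k-1}$ bins, and merge it with the first using a switch that flips at a preset time. The two pulse trains do not overlap, so the binary digits of the arrival time record all outcomes. At the price of one switch and one delay per node, the 16-qubit GHZ witness would use 16 bins per photon and 17 settings, compared with $17\times2^{16}$ settings for single-output readout.

In conclusion, the number of measurement nodes needed for a graph state is set exactly by its cut-ranks. This reduces the known count from exponential to linear for one-dimensional cluster states, and from $2^{\Theta(n)}$ to $2^{\Theta(\sqrt n)}$ for square ones. Since the lower bound covers every passive wiring of the nodes, further savings at the same efficiency and fidelity require more photons or different components.

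\textit{Data availability}---No experimental or numerical data were produced.

\begin{thebibliography}{99}
\bibitem{Raussendorf2001} R. Raussendorf and H. J. Briegel, A one-way quantum computer. Phys. Rev. Lett. \textbf{86,} 5188 (2001).
\bibitem{Hein2004} M. Hein, J. Eisert, and H. J. Briegel, Multiparty entanglement in graph states. Phys. Rev. A \textbf{69,} 062311 (2004).
\bibitem{Cerf1998} N. J. Cerf, C. Adami, and P. G. Kwiat, Optical simulation of quantum logic. Phys. Rev. A \textbf{57,} R1477 (1998).
\bibitem{Wang2018} X. L. Wang \textit{et al.}, 18-qubit entanglement with six photons' three degrees of freedom. Phys. Rev. Lett. \textbf{120,} 260502 (2018).
\bibitem{Vigliar2021} C. Vigliar \textit{et al.}, Error-protected qubits in a silicon photonic chip. Nat. Phys. \textbf{17,} 1137 (2021).
\bibitem{Lib2024} O. Lib and Y. Bromberg, Resource-efficient photonic quantum computation with high-dimensional cluster states. Nat. Photon. \textbf{18,} 1218 (2024).
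\bibitem{Feng2026} L. T. Feng, B. H. Zhang, D. Liu, P. Gong, Y. Y. Ding, G. P. Guo, G. C. Guo, and X. F. Ren, On-chip generation of multi-qubit graph states with high-dimensional encoded single photons. arXiv:2608.03012 (2026).
\bibitem{Vidal2003} G. Vidal, Efficient classical simulation of slightly entangled quantum computations. Phys. Rev. Lett. \textbf{91,} 147902 (2003).
\bibitem{Schon2005} C. Sch\"on, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Sequential generation of entangled multiqubit states. Phys. Rev. Lett. \textbf{95,} 110503 (2005).
\bibitem{Li2022} B. Li, S. E. Economou, and E. Barnes, Photonic resource state generation from a minimal number of quantum emitters. npj Quantum Inf. \textbf{8,} 11 (2022).
\bibitem{Revis2026} K.-R. Revis, N. T. Ottink, P.-E. Emeriau, and P. Hilaire, Generation of photonic graph states with minimal number of quantum emitters. arXiv:2609.30400 (2026).
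\bibitem{Cheng2025} B. Cheng, Z. Wang, R. Deng, J. Chen, and Z. Ji, Breaking the treewidth barrier in quantum circuit simulation with decision diagrams. arXiv:2510.06775 (2025).
\bibitem{Nisan1991} N. Nisan, Lower bounds for non-commutative computation. Proc. 23rd ACM Symposium on Theory of Computing, 410 (1991).
\bibitem{Kush2026} D. Kush, An unconditional barrier for proving multilinear algebraic branching program lower bounds. arXiv:2604.00746 (2026).
\bibitem{Reck1994} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Experimental realization of any discrete unitary operator. Phys. Rev. Lett. \textbf{73,} 58 (1994).
\bibitem{Gross2007} D. Gross and J. Eisert, Novel schemes for measurement-based quantum computation. Phys. Rev. Lett. \textbf{98,} 220503 (2007).
\bibitem{Achilles2003} D. Achilles, C. Silberhorn, C. \'Sliwa, K. Banaszek, and I. A. Walmsley, Fiber-assisted detection with photon number resolution. Opt. Lett. \textbf{28,} 2387 (2003).
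\bibitem{Agler2002} J. Agler and J. E. McCarthy, \textit{Pick Interpolation and Hilbert Function Spaces} (American Mathematical Society, 2002).
\bibitem{Jelinek2010} V. Jel\'inek, The rank-width of the square grid. Discrete Appl. Math. \textbf{158,} 841 (2010).
\bibitem{Wegener2000} I. Wegener, \textit{Branching Programs and Binary Decision Diagrams} (SIAM, 2000).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Information}\end{center}

\section*{I. Amplitudes of a passive network}

Let $j$ label the nodes, $m(j)$ the qubit of node $j$, and $d$ the detectors. Let $i$ run over both the input modes and the node outputs. The fixed optics takes mode $i$ to detector $d$ with amplitude $C_{di}$, and to input $s$ of node $j$ with amplitude $A_{js,i}$. Passivity means
\begin{equation}
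C^\dagger C+A^\dagger A\le I .
\label{passive}
\end{equation}
The total amplitude from $i$ to $d$ obeys
\begin{equation}
g_{di}(a)=C_{di}+\sum_{j,s}A_{js,i}\,a_{m(j)s}\,g_{dj}(a).
\label{rec}
\end{equation}
Writing $M(a)$ for the map from node inputs to node outputs, we have $g=C(I-MA)^{-1}$. This is a rational function with a power series at $a=0$. If there are loops, its denominator may vanish on a set of settings of measure zero, which we ignore.

For $p$ identical photons, the input is a symmetric unit vector $|\Phi\rangle$. With $g$ restricted to the input modes, the coincidence amplitude is
\begin{equation}
\mathcal{A}(a)=\langle\Omega|g(a)^{\otimes p}|\Phi\rangle,\qquad
|\Omega\rangle=\frac{1}{\sqrt{p!}}\sum_{\sigma\in S_p}|\sigma(1),\dots,\sigma(p)\rangle .
\end{equation}

\textit{The probabilities fix the amplitude.}---We show that Eq.~(\ref{born}) implies
\begin{equation}
\mathcal{A}(a)=\sqrt\eta\,\langle a|\phi\rangle
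\label{amp}
\end{equation}
for all complex $a$, after a constant phase is absorbed into $|\phi\rangle$. Let $h=\mathcal{A}/\langle a|\phi\rangle$, and let $\bar h$ be the rational function with conjugated coefficients. The identity $h(a)\bar h(w)=\eta$ holds when the $a_m$ are unit vectors and $w=a^*$. These are the points where all matrices $\left(\begin{smallmatrix}a_{m0}&a_{m1}\\-w_{m1}&w_{m0}\end{smallmatrix}\right)$ lie in $SU(2)$. A polynomial that vanishes on $SU(2)^n$ vanishes on its complexification $SL(2,\mathbb{C})^n$. After clearing denominators, the identity therefore holds whenever $a_m\cdot w_m=1$ for all $m$.

For generic $a$ and $a'$, the equations $a_m\cdot w_m=a'_m\cdot w_m=1$ have a unique solution $w$. This solution is itself generic, since every $w$ with all $w_m\neq0$ arises in this way. Hence $h(a)=\eta/\bar h(w)=h(a')$, and $h$ is constant.

The lower bounds use only Eqs.~(\ref{passive})--(\ref{amp}). They consequently also cover networks that keep both outputs of each node, provided Eq.~(\ref{amp}) is required for all node matrices in $U(2)$ with first row $a_m$. Such a rational identity extends to all complex $2\times2$ matrices, and setting the second rows to zero gives a network of the present kind.

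\textit{Two consequences of passivity.}---For a power series $f(a)$ and $T\subseteq Q$, collect the terms of degree one in each $a_m$ with $m\in T$ and degree zero in the others. Their coefficients form a vector $|f^T\rangle$ in the Hilbert space $\mathcal{H}_T$ of the qubits in $T$. We bound these vectors by substituting operators for the settings, a standard device in the theory of contractive transfer functions \cite{Agler2002}.

Give each qubit a third level $|\circ\rangle$, meaning that it is absent. The resulting space is $\mathcal{R}=\bigoplus_T\mathcal{H}_T$, and we put $|\emptyset\rangle=|\circ\rangle^{\otimes n}$. The operators $X_{ms}=|s\rangle\langle\circ|_m$ commute, and $X_{ms}X_{ms'}=0$. Thus $f(X)$ is a finite sum, and $f(X)|\emptyset\rangle=\sum_T|f^T\rangle$. The ranges of $X_{m0}$ and $X_{m1}$ are orthogonal, so
\begin{equation}
\|X_{m0}v_0+X_{m1}v_1\|^2\le\|v_0\|^2+\|v_1\|^2 ,
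\end{equation}
and $M(X)$ is a contraction.

Now let every mode carry a vector in $\mathcal{R}$. Denote the vectors at the inputs, detectors, node inputs and node outputs by $x,y,v,u$, and allow an injection $e$ at the node outputs, so that $u=M(X)v+e$. The network equations have a unique solution because $M(X)A$ is nilpotent. Equation~(\ref{passive}) gives
\begin{equation}
\|y\|^2+\|v\|^2\le\|x\|^2+\|u\|^2 .
\end{equation}
If $e=0$, then $\|u\|\le\|v\|$, and so $\|y\|\le\|x\|$. The first consequence is that the map $\Gamma=g(X)$ from inputs to detectors satisfies
\begin{equation}
\|\Gamma\|\le1 .
\label{contr}
\end{equation}
Next take $x=0$, and inject $|\emptyset\rangle$ at the output of one node $j$. This vector is orthogonal to the range of $M(X)$, so $\|u\|^2\le\|v\|^2+1$ and $\|y\|\le1$. Since $y_d=g_{dj}(X)|\emptyset\rangle$, the second consequence is
\begin{equation}
\sum_d\sum_{T\subseteq Q}\|g^T_{dj}\|^2\le1\qquad\text{for every node }j.
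\label{budget}
\end{equation}

\section*{II. Lower bound on the number of nodes}

Fix a detector $d$. Define the partial inner products $|\chi^T_i\rangle=\langle g^T_{di}|\psi\rangle\in\mathcal{H}_{Q\setminus T}$. They obey
\begin{equation}
\|\chi_i^T\|^2=\langle g^T_{di}|\rho_T|g^T_{di}\rangle\le\lambda(T)\,\|g^T_{di}\|^2 .
\label{schmidt}
\end{equation}
For $m\notin T$, define the flow from $T$ to $T\cup m$, and the flow that terminates at $T$, by
\begin{equation}
f(T,m)=\sum_{j:\,m(j)=m}\|\chi_j^T\|^2,\qquad t_d(T)=\sum_{\text{inputs }i}\|\chi_i^T\|^2 .
\end{equation}
For $T\ne\emptyset$, taking the $T$ component of Eq.~(\ref{rec}) gives
\begin{equation}
|\chi_i^T\rangle=\sum_{j:\,m(j)\in T}\ \sum_s A^*_{js,i}\ \langle s|_{m(j)}\,|\chi_j^{T\setminus m(j)}\rangle .
\end{equation}
Since $\|A^\dagger\|\le1$, it follows that $\sum_i\|\chi^T_i\|^2\le\sum_{j:\,m(j)\in T}\|\chi_j^{T\setminus m(j)}\|^2$. Dropping the nodes with $m(i)\in T$ from the left side, we find
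\begin{equation}
t_d(T)+\sum_{m\notin T}f(T,m)\le\sum_{m\in T}f(T\setminus m,m).
\label{flow}
\end{equation}
For $T=\emptyset$, the left side equals $\sum_i|C_{di}|^2\le1$. When these inequalities are added over all $T$, the $f$ terms cancel and leave
\begin{equation}
\sum_Tt_d(T)\le1 .
\label{mass}
\end{equation}

Now multiply Eq.~(\ref{flow}) by $K(T)$ before adding. Equation~(\ref{K}) gives $K(\emptyset)=0$ and $K(T\cup m)-K(T)\le1/\lambda(T)$. Together with Eq.~(\ref{schmidt}), this yields
\begin{equation}
\sum_Tt_d(T)K(T)\le\sum_T\sum_{m\notin T}f(T,m)\,[K(T\cup m)-K(T)]
\le\sum_T\sum_{m\notin T}\frac{f(T,m)}{\lambda(T)}\le\sum_j\sum_T\|g^T_{dj}\|^2 .
\end{equation}
Summing over detectors and using Eq.~(\ref{budget}), we obtain for every network
\begin{equation}
N\ge\sum_Tt(T)K(T),\qquad t(T)=\sum_dt_d(T).
\label{master}
\end{equation}
For one photon and one detector, Eq.~(\ref{amp}) gives $\sum_i\Phi_i|g_i^Q\rangle=\sqrt\eta\,|\phi\rangle$, with the sum over inputs. By the Cauchy-Schwarz inequality, $\eta F=|\sum_i\Phi_i^*\chi_i^Q|^2\le t(Q)$. Keeping only the term $T=Q$ in Eq.~(\ref{master}) proves Eq.~(\ref{lower}).

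\section*{III. Node counts for specific states}

\textit{Graph states.}---A connected graph has $c(T)\ge1$ for every nonempty proper subset $T$. Equality holds for all such subsets of a star, which represents the GHZ state, and for the initial segments of a path. Equation~(\ref{exact}) then gives $2n-1$ in both cases.

For a ring, $c(T)=1$ requires the cut edges to form a complete bipartite graph. Their number is even and all degrees are two, so this graph is $K_{1,2}$ or $K_{2,2}$. The first case separates a single vertex, and the second forces $n=4$. For $n\ge5$ and $2\le|T|\le n-2$ we thus have $c(T)\ge2$, with equality for arcs. The total is $1+2+4(n-3)+2=4n-7$.

The $L\times L$ grid has rank-width $L-1$ \cite{Jelinek2010}, which implies that every ordering has some $c(T_k)\ge L-1$. The row-by-row ordering has $c(T_k)\le L$ for all $k$. Hence $2^{L-1}\le N_{\min}\le L^22^L$.

\textit{Arbitrary states.}---Inserting $r(T_k)\le2^{\min(k,n-k)}$ into Eq.~(\ref{upper}) gives $N_{\min}<3\cdot2^{n/2}$.

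\textit{The W state.}---The pruned tree on its $n$ product terms has $n(n+1)/2$ nodes. In our circuit, the bases $\{|0\rangle^{\otimes k},|W_k\rangle\}$ and the identity
\begin{equation}
|W_k\rangle=\sqrt{1-1/k}\,|0\rangle|W_{k-1}\rangle+\sqrt{1/k}\,|1\rangle|0\rangle^{\otimes(k-1)}
\end{equation}
give $2n-1$ nodes with at most one tap coupler per layer. The spectra are not flat, so optimality needs a separate argument. We prove that any single-photon network with $\eta>1/4$ has $N\ge2n-1$ if the state $|\phi\rangle$ that it generates is entangled across every bipartition.

Every qubit has at least one node. Let $J$ be the set of nodes that are the only node of their qubit, and take $j\in J$ with $m=m(j)$. The amplitude is linear in $a_m$, so it equals its first-order term,
\begin{equation}
\sqrt\eta\,\langle a|\phi\rangle=\gamma\,(a_m\cdot v).
\end{equation}
Here $\gamma=g_j$, $v$ is the pair of amplitudes entering $j$, and both are power series evaluated at $a_m=0$. The left side is homogeneous, so it is the product of the lowest-degree parts of $\gamma$ and of $a_m\cdot v$. In a polynomial factorization of $\langle a|\phi\rangle$, each factor is homogeneous in the setting of each qubit, and the two degrees add to one. Two nonconstant factors would make $|\phi\rangle$ a product across some bipartition. The lowest-degree part of $\gamma$ is therefore the constant $C_j\ne0$, and the output $u_j$ of the node has $|u_j^Q\rangle=\sqrt\eta\,|\phi\rangle/C_j$.

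The vectors $|u_j^Q\rangle$ are the components of $[M(X)A]^n|\Phi,\emptyset\rangle$, which has norm at most one. Hence $\sum_{j\in J}\eta/|C_j|^2\le1$. Also $\sum_{j\in J}|C_j|^2\le1$, so the Cauchy-Schwarz inequality gives $\eta|J|^2\le1$. For $\eta>1/4$ this means $|J|\le1$, and $N\ge2n-1$.

\textit{A state for which layering is not optimal.}---The example adapts the row and column functions used to separate ordered from free decision diagrams \cite{Wegener2000}. Let $|\psi\rangle=(|0\rangle|\psi_{\rm row}\rangle+|1\rangle|\psi_{\rm col}\rangle)/\sqrt2$, with the two products of GHZ states described in the main text. By Eq.~(\ref{upper}), each product has a circuit with $L(2L-1)$ nodes. Split the photon equally between these circuits, and join their outputs in one node of the extra qubit. This generates $|\psi\rangle$ with $\eta=1$ and $2L(2L-1)+1<4L^2$ nodes.

Now fix any ordering, and consider the first $T_k$ that contains a complete row or column, say a column. It meets every row and contains at most one complete row, so it divides at least $L-1$ rows. Projecting the extra qubit on $|0\rangle$ cannot raise the Schmidt rank, so $r(T_k)\ge2^{L-1}$. In a layered circuit, the amplitude is a sum of products across this cut, one for each node of layer $k+1$. That layer therefore has at least $2^{L-1}$ nodes.

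\section*{IV. Networks with several photons}

\textit{Separate modules.}---Fix a module $d$. Equation~(\ref{amp}) takes the form $\sqrt\eta\,|\phi\rangle=\sum_i|g_{di}^{B_d}\rangle|\xi_i\rangle$, where $i$ runs over its inputs. Applying Eq.~(\ref{contr}) to the other modules gives $\sum_i\|\xi_i\|^2\le1$. Thus $\eta F=|\sum_i\langle\xi_i|\chi_i^{B_d}\rangle|^2\le t_d(B_d)$. By Eq.~(\ref{master}), applied to this module alone, it contains at least $\eta F\,K(B_d)$ nodes. For graph states the construction in the main text uses exactly $K(B_d)$, which proves Eq.~(\ref{modules}).

\textit{A common network.}---Let $\Gamma_l$ be $\Gamma$ acting on photon $l$ and on $\mathcal{R}$. These contractions commute because the $X_{ms}$ do. Write $\Gamma_l=\sum_T\Gamma_l^T$, where $\Gamma_l^T$ creates exactly the qubits in $T$, and set
\begin{equation}
\alpha=\langle\Omega,\psi|\Gamma_1\cdots\Gamma_p|\Phi,\emptyset\rangle,\qquad
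|\xi_l\rangle=\prod_{l'\ne l}\Gamma_{l'}|\Phi,\emptyset\rangle,\qquad
|\zeta_l^T\rangle=(\Gamma_l^T)^\dagger|\Omega,\psi\rangle .
\end{equation}
Then $|\alpha|^2=\eta F$ and $\|\xi_l\|\le1$. For fixed $l$, the vectors $|\zeta_l^T\rangle$ lie in different sectors $\mathcal{H}_{Q\setminus T}$ and are orthogonal. Moreover $|\Omega\rangle=p^{-1/2}\sum_d|d\rangle_l|\Omega_d\rangle$ with orthonormal $|\Omega_d\rangle$, so $\|\zeta_l^T\|^2=t(T)/p$. Equation~(\ref{mass}) gives $\sum_Tt(T)\le p$.

A term $\Gamma_1^{T_1}\cdots\Gamma_p^{T_p}$ contributes to $\alpha$ only if the sets partition $Q$, so their sizes add to $n$. Therefore
\begin{equation}
\alpha=\sum_T\langle\zeta_l^T|\xi_l\rangle\ \text{ for each }l,\qquad
n\alpha=\sum_{l=1}^p\sum_T|T|\,\langle\zeta_l^T|\xi_l\rangle .
\label{count}
\end{equation}
The Cauchy-Schwarz inequality, applied for each $l$ in the second identity, gives
\begin{equation}
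\sum_T|T|^2\,t(T)\ge\eta F\,n^2/p .
\label{moment}
\end{equation}

If $\eta F=1$, the first identity is an overlap of modulus one between two vectors of norm at most one. It forces $|\xi_l\rangle=\alpha\sum_T|\zeta_l^T\rangle$, and the second identity becomes $\sum_T|T|\,t(T)=n$. A connected graph has $K(T)\ge2|T|-1$, so Eq.~(\ref{master}) gives $N\ge2n-p$. For the GHZ state $K(B_d)=2|B_d|-1$, and separate modules attain this bound.

\textit{The square cluster state.}---Let $n=L^2$. We first show that $c(T)\ge\frac12\sqrt{|T|}$ when $|T|\le n/2$. Call a row or column mixed if it meets both $T$ and its complement. Let $q$ be the larger of the numbers of mixed rows and mixed columns. If all rows or all columns are mixed, then $q=L\ge\sqrt{|T|}$. Otherwise there are an unmixed row and an unmixed column, and all unmixed lines lie on the same side of the cut. The other side is confined to intersections of mixed lines, so again $q^2\ge|T|$. From $q$ parallel mixed lines, select at least $q/2$ that are pairwise nonadjacent, and one cut edge along each. These edges give an identity submatrix of the cut matrix, so $c(T)\ge q/2$.

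Keeping the term $k=\lfloor|B|/2\rfloor$ in Eq.~(\ref{K}) now gives $K(B)\ge2^{\frac12\sqrt{\lfloor|B|/2\rfloor}}$ for every nonempty $B$. Put $b_0=(n/p)\sqrt{\eta F/2}$. The right side of Eq.~(\ref{moment}) is $2pb_0^2$, and sets smaller than $b_0$ contribute at most $pb_0^2$ to the left side. The remaining sets contribute at least $pb_0^2$, so Eq.~(\ref{master}) yields
\begin{equation}
N\ \ge\ p\,b_0^2\,\min_{b\in\mathbb{N},\ b\ge b_0}\frac{2^{\frac12\sqrt{\lfloor b/2\rfloor}}}{b^2}.
\end{equation}
For $\eta F$ bounded below and large $n/p$, this is $p\,2^{\Omega(\sqrt{n/p})}$.

For the upper bound, divide the grid into at most $p$ rectangles with sides at most $\ell=\lceil L/\lfloor\sqrt p\rfloor\rceil\le2\sqrt{n/p}+1$, and order each one row by row. An initial segment has at most $4\ell$ vertices with a neighbor outside it, so its cut-rank is at most $4\ell$. Any unused photon can take over the last qubit in the ordering of a block with two or more qubits, which does not increase the count. Equation~(\ref{modules}) then gives $N\le n\,2^{4\ell}=p\,2^{\mathcal{O}(\sqrt{n/p})}$. This proves Eq.~(\ref{trade}).

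\end{document}
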